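\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\begin{center}
\Large\textbf{The Coarse Novikov Conjecture for Finite Products of Locally Embeddable Spaces}

\vspace{0.5cm}
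\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the coarse Novikov conjecture for finite products of bounded geometry spaces whose large balls at infinity embed, with uniform control, into Hadamard manifolds or into a Banach space with Property~(H). The embeddings of different balls need not be compatible. The main tool is an almost flat family of Bott projections, assembled from the local embeddings by a fixed point construction. We also show that the conjecture is not preserved under finite products, even when one factor is a subset of $\Z^5$. The product in this example coarsely embeds into a CAT(0) space.
\end{abstract}

\section{Introduction}

The coarse Novikov conjecture predicts that the coarse $K$-homology of a metric space injects into the $K$-theory of its Roe algebra. It holds for bounded geometry spaces that coarsely embed into Hilbert space \cite{Yu00}, a Hadamard manifold \cite{SW07}, or a Banach space with Property~(H) \cite{KY12,CWY15}. It also holds for spaces with a fibred coarse embedding into Hilbert space or an $\ell^p$-space \cite{CWY13,FS14,GLWZ}. A counterexample to the general conjecture was recently given in \cite{OAI26}.

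Less is known about products. The papers \cite{DG24,Zh24} treat versions of the coarse Baum--Connes conjecture with coefficients. Guo, Wang and Zhang \cite{GWZ25} proved the coarse Novikov conjecture for finite products of sparse spaces with fibred coarse embeddings into Hilbert space, Hadamard manifolds or $\ell^p$-spaces. Guo, Luo and Wang \cite{GLW26} removed the sparseness assumption, and recorded as open the question of whether the conjecture is preserved under finite products.

A fibred coarse embedding consists of embeddings of large balls, together with isometries of the target which match these embeddings on overlaps. The second requirement is restrictive: for a box space, it produces a proper isometric action of the group. In this paper we discard it, and we enlarge the class of targets.

\begin{definition}\label{def:local}
A bounded geometry space $X$ is \emph{locally embeddable away from} a nonempty subset $X_0$ if there are a Banach space $E$ with Property~(H) and non-decreasing unbounded functions $\rho_\pm$ with the following property. For every $R$ there is $R'$ such that, whenever $d(x,X_0)>R'$, there are a Hadamard manifold $M$ and a map $\phi:B(x,R)\to M\times E$ with
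\[
\rho_-(d(y,y'))\le d(\phi(y),\phi(y'))\le\rho_+(d(y,y'))\qquad(y,y'\in B(x,R)).
\]
If $X_0$ is a point, we say that $X$ is \emph{locally embeddable at infinity}.
\end{definition}

The manifold $M$ and its dimension may vary from ball to ball. Since $\ell^p$ has Property~(H) for $1\le p<\infty$, the following result contains \cite[Theorem 1.1]{GLW26}.

\begin{theorem}\label{thm:A}
Let $N\ge1$, and let $X_1,\dots,X_N$ be proper metric spaces with bounded geometry, each locally embeddable at infinity. Then the \textbf{coarse Novikov conjecture holds for $\prod_{i=1}^NX_i$}.
\end{theorem}

To our knowledge this is new even for one factor and Hilbert space targets. It applies to spaces outside the fibred framework (Remark~\ref{rem:strict}), and it needs no isometric action on a target space.

\begin{corollary}\label{cor:examples}
The coarse Novikov conjecture holds for every finite product of spaces of the following two kinds:
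\begin{enumerate}
\item box spaces of finitely generated residually finite groups that coarsely embed into Hilbert space, such as finitely generated linear groups;
\item warped cones over free isometric actions, on closed Riemannian manifolds, of finitely generated groups that coarsely embed into Hilbert space.
\end{enumerate}
\end{corollary}

One would like to assume only that the factors satisfy the conjecture. Our second result shows that this is impossible, and so answers the question in \cite{GLW26}.

\begin{theorem}\label{thm:B}
There are a bounded geometry space $X$ and a subset $Y\subseteq\Z^5$ such that:
\begin{enumerate}
\item $X$ and $Y$ satisfy the coarse Novikov conjecture;
\item the assembly map of $X\times Y$ has an element of infinite order in its kernel;
\item $X\times Y$ coarsely embeds into a complete CAT(0) space.
\end{enumerate}
\end{theorem}

Thus the hypothesis of Theorem~\ref{thm:A} cannot be weakened to the conjecture itself on even one factor, and Hadamard manifolds cannot be replaced by arbitrary complete CAT(0) spaces.

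To prove Theorem~\ref{thm:A}, we pair the index with almost flat families of projections, following Connes, Gromov and Moscovici \cite{CGM93}. The local Bott elements are those of \cite{SW07,KY12}. We mix them with weights given by a probability measure, in the spirit of Higson's use of spaces of measures \cite{Hig00}. The new step is to require this measure to be the barycentre of the points that the mixed Bott element detects. This fixed point condition replaces the compatibility on overlaps.

The space $X$ of Theorem~\ref{thm:B} adapts the construction of \cite{OAI26}. From there we take the growing congruence fibres, the twist by a matrix of transcendental trace, and the averaging homomorphism, which has its origin in \cite{HLS02}. In \cite{OAI26} these tools make the index of a circle vanish. We place the circle so that its index only becomes divisible, and we prove injectivity for $X$ by a relative form of Theorem~\ref{thm:A}. The factor $Y$, built from Moore spaces, then turns divisibility into vanishing.

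\medskip
\noindent\textbf{Organization.}
Section~2 fixes notation and recalls slant products and duality. Section~3 constructs the almost flat families and proves the relative theorem. Section~4 constructs and studies the space $X$. Section~5 proves the results stated above.

\section{Preliminaries}

We refer to \cite{WY20} for Roe algebras, localization algebras and coarse assembly. All Roe algebras are reduced.

\medskip
\noindent\textbf{Conventions.}
After passing to a net and rounding distances up, we assume that our bounded geometry spaces are countable, have integer-valued metrics, and satisfy $\sup_x|B(x,R)|<\infty$ for all $R$. Products carry the maximum metric. These changes affect neither Definition~\ref{def:local} nor the conjecture. We write $\Pen(X_0,s)$ for the closed $s$-neighbourhood of $X_0$.

A point of the Rips complex $P_d(X)$ is a probability measure $p=\sum p_yy$ whose support has diameter at most $d$. We write $K_*(P)=KK_*(C_0(P),\mathbb C)\cong K_*(C_L^*(P))$. The coarse Novikov conjecture asserts the injectivity of
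\[
\mu_X:KX_*(X)=\lim_{d\to\infty}K_*(P_d(X))\longrightarrow K_*(C^*(X)).
\]
We use two standard facts.
\begin{itemize}
\item[(F1)] Taking marginals gives a proper homotopy equivalence $P_d(\prod X_i)\to\prod P_d(X_i)$. An inverse is given by the product measure.
\item[(F2)] The coarse Mayer--Vietoris sequences identify $\mu_X$ in degree $0$ with $\mu_{X\times\Z}$ in degree $1$, naturally in $X$.
\end{itemize}

\noindent\textbf{Families and slant products.}
Let $P=P_d(X)$, let $W$ be a manifold, and let $Z\subseteq W$ be closed. A \emph{family on $P$ over $(W,Z)$} is a continuous map $e$ from $P\times W$ to the projections in a matrix algebra, together with a constant projection $e_\infty$, such that:
\begin{itemize}
\item $e(p,w)=e_\infty$ when $w\notin Z$;
\item the function $e_w-e_\infty$, where $e_w=e(\cdot,w)$, has compact support, locally uniformly in $w$.
\end{itemize}
A homotopy is a family over $(W\times[0,1],Z\times[0,1])$.

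Represent $\xi\in K_1(P)$ by an invertible path $(u_t)_{t\ge0}$, where $u_t-1$ is locally compact and has finite propagation tending to $0$. If $\|[u_t,e_w]\|<\|u_t^{-1}\|^{-1}$, then the diagonal part of $u_t$ with respect to $e_w$ is invertible. Hence
\begin{equation}\label{eq:slant}
A_t(w)=(e_wu_te_w+1-e_w)(e_\infty u_te_\infty+1-e_\infty)^{-1}
\end{equation}
is invertible. It lies in $1+\mathcal K$ by local compactness, and it equals $1$ for $w\notin Z$. For a sufficiently large continuous function $t(w)$, the map $w\mapsto A_{t(w)}(w)$ represents the \emph{slant product}
\[
e/\xi\in RK^1(W,W\setminus Z)
\]
in representable $K$-theory. This is the usual index pairing \cite[Chapter 9]{WY20}, with a parameter. It is invariant under homotopies of $e$, and $(f^*e)/\xi=e/f_*\xi$ for proper maps $f$.

\medskip
\noindent\textbf{Duality.}
For even $n$, let $\mathrm{cl}$ be self-adjoint Clifford multiplication by $\R^n$ on spinors, with grading operator $\mathfrak g$. The Bott projection is
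\[
b(z)=\tfrac12\Bigl(1+\sin(\pi|z|)\frac{\mathrm{cl}(z)}{|z|}-\cos(\pi|z|)\,\mathfrak g\Bigr)\qquad(|z|\le1),
\]
extended by $b_\infty=\frac12(1+\mathfrak g)$ for $|z|\ge1$. It is $\frac\pi2$-Lipschitz, whatever the value of $n$.

We recall Alexander duality in $K$-theory; see \cite{KKS77}, applied to $Z\cup\{\infty\}\subseteq S^n$, and also \cite[\S4]{Kas88}. For closed $Z\subseteq\R^n$ there is an isomorphism
\[
\mathcal D_Z:K_1(Z)\longrightarrow RK^1(\R^n,\R^n\setminus Z),
\]
natural for inclusions of closed sets. It is given by the slant product with the Thom class of the diagonal. Explicitly, let $\iota:P\to Z$ be proper, and let $\Lambda_p$ be positive definite matrices, continuous in $p$, such that
\[
e_\iota(p,w)=b\bigl(\Lambda_p(w-\iota(p))\bigr)
\]
is a family over $(\R^n,Z)$. Then $\mathcal D_Z(\iota_*\xi)=e_\iota/\xi$.

\begin{lemma}\label{lem:dual}
In this situation, let $W\subseteq\R^n$ be open. If $e_\iota/\xi$ restricts to $0$ in $RK^1(W,W\setminus Z)$, then $\iota_*\xi$ lies in the image of $K_1(Z\setminus W)\to K_1(Z)$.
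\end{lemma}

\begin{proof}
Put $Z_0=Z\setminus W$. By excision, $RK^1(W,W\setminus Z)=RK^1(\R^n\setminus Z_0,\R^n\setminus Z)$. Now use the exact sequence of the triple $(\R^n,\R^n\setminus Z_0,\R^n\setminus Z)$ and the naturality of $\mathcal D$.
\end{proof}

A family is \emph{$(r,\eps)$-flat} if $\|e(p,w)-e(p',w)\|\le\eps$ whenever $\supp p\cup\supp p'$ has diameter at most $r$.

\begin{lemma}\label{lem:flat}
If $\xi\in K_1(P_d(X))$ has zero index in $K_1(C^*(X))$, there are $r\ge d$ and $\eps>0$ such that $e/\xi=0$ for every $(r,\eps)$-flat family $e$.
\end{lemma}

\begin{proof}
After stabilization, the path $u_t$ extends to an invertible path on $[-1,\infty)$ with $u_{-1}=1$. By piecewise linear approximation on a compact interval, we may assume that its propagation is bounded. Let $K$ bound $\|u_t\|$ and $\|u_t^{-1}\|$.

Partition $P_d(X)$ into Borel sets $B_y$, $y\in X$, so that $y\in\supp p$ for $p\in B_y$. Choose $r\ge d$ with $\chi_{B_y}u_t\chi_{B_{y'}}=0$ whenever $d(y,y')>r$, and put $N_r=\sup_y|B(y,r)|$.

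If $e$ is $(r,\eps)$-flat, then $e'_w=\sum_y\chi_{B_y}e(y,w)$ is within $\eps$ of $e_w$. The block matrix $[u_t,e'_w]$ has at most $N_r$ nonzero entries in each row and column, each of norm at most $K\eps$. Thus $\|[u_t,e_w]\|\le(N_r+2)K\eps$. If $(N_r+2)K^2\eps<1$, the operator \eqref{eq:slant} is invertible for all $t\ge-1$ and all $w$. Moving $t(w)$ to $-1$ gives a null-homotopy.
\end{proof}

\section{Local embeddings and relative higher index theory}

\subsection{Bott charts}

We first isolate what is needed from the targets. A \emph{control} is a pair $(\rho,c)$, where $\rho\ge0$ is non-decreasing and unbounded with $\rho(0)=0$, and $c(\eps,r)\ge0$ is defined for $0<\eps\le1$ and $r\ge0$.

\begin{definition}
A \emph{$(\rho,c)$-chart} on a finite metric space $A$ is a collection of maps $\psi_y:\R^k\to\R^k$, $y\in A$, each properly homotopic to the identity, such that for all $v\in\R^k$ and all $\eps,r$:
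\begin{itemize}
\item[(C1)] $|\psi_y(v)|+|\psi_{y'}(v)|\ge\rho(d(y,y'))$;
\item[(C2)] $|\psi_y(v)-\psi_{y'}(v)|\le\eps|\psi_y(v)|+c(\eps,r)$ whenever $d(y,y')\le r$.
\end{itemize}
\end{definition}

A single point has a chart for every control. Taking the product with an identity map increases $k$ without changing the control. The product of $(\rho_i,c_i)$-charts on spaces $A_i$ is a $(\min\rho_i,\sum c_i)$-chart on $\prod A_i$.

Recall from \cite{KY12} that a real Banach space $E$ has \emph{Property~(H)} if the following data exist: increasing finite-dimensional subspaces $E_j\subseteq E$ with dense union; increasing finite-dimensional subspaces $E'_j$ of a Hilbert space; and a uniformly continuous map between the unit spheres of $\bigcup E_j$ and $\bigcup E'_j$ which restricts to a homeomorphism between the unit spheres of $E_j$ and $E'_j$ for each $j$.

\begin{lemma}\label{lem:charts}
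Given $E$ and $\rho_\pm$, there is a control $(\rho,c)$ such that every finite space $A$ with a map $\phi:A\to M\times E$ as in Definition~\ref{def:local} has a $(\rho,c)$-chart.
\end{lemma}

\begin{proof}
Write $\phi=(\phi_M,\phi_E)$. Identify $M$ with a Euclidean space by $\exp_o$, and trivialize $TM$ by radial parallel transport. Put $\psi^M_y(v)=-\log_v\phi_M(y)$. Then $|\psi^M_y(v)|=d(v,\phi_M(y))$. Non-positive curvature gives
\[
|\psi^M_y(v)-\psi^M_{y'}(v)|\le d(\phi_M(y),\phi_M(y')).
\]
Moving $\phi_M(y)$ to $o$ gives a proper homotopy from $\psi_y^M$ to the identity.

Next, move each $\phi_E(y)$ by at most $1$ into a common $E_j$. Let $H$ be the positively homogeneous extension of the map of spheres, and put $\psi^E_y(v)=H(v-\phi_E(y))$ for $v\in E_j$. Identify $E_j$ linearly, and $E'_j$ isometrically, with a Euclidean space so that $H$ has degree one. By Hopf's theorem, $\psi^E_y$ is properly homotopic to the identity.

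We have $|H(a)|=\|a\|$. Given $\eps$, choose $\delta\le1$ such that unit vectors at distance at most $\delta$ have images at distance at most $\eps$. If $\|a-a'\|<\delta\|a\|/2$, the normalizations of $a$ and $a'$ are $\delta$-close, so $|H(a)-H(a')|\le\eps\|a\|+\|a-a'\|$. Otherwise $|H(a)-H(a')|\le2\|a\|+\|a-a'\|\le(4/\delta+1)\|a-a'\|$.

Hence $\psi^M_y\times\psi^E_y$ is a chart with $\rho=\max(\rho_--2,0)$ and $c(\eps,r)=(4/\delta+2)(\rho_+(r)+2)$.
\end{proof}

\subsection{Almost flat Bott families}

It will matter that the scale $s$ in the next proposition does not depend on the space.

\begin{proposition}\label{prop:family}
Given a control $(\rho,c)$, integers $r\ge d\ge1$ and $0<\eps\le\frac1{10}$, there is an integer $s\ge r$ with the following property. Let $X$ have bounded geometry, let $X_0\subseteq X$, and suppose that $B(x,8s)$ has a $(\rho,c)$-chart for every $x\notin X_0$. Then there is an $(r,11\eps)$-flat family $e$ on $P_d(X)$ such that, if $\xi\in K_1(P_d(X))$ and $e/\xi=0$, the image of $\xi$ in $K_1(P_s(X))$ comes from $K_1(P_s(\Pen(X_0,s)))$.
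\end{proposition}

\begin{proof}
Put $L=(c(\eps,r)+1)/\eps$ and choose $s\ge r$ with $\rho(s)>12L$. Write
\[
P=P_d(X),\qquad Q=P_s(X),\qquad Q_0=P_s(\Pen(X_0,s)).
\]
If $q\in Q\setminus Q_0$, then $\supp q$ misses $X_0$.

\smallskip
\noindent\emph{Step 1: mixing the charts.}
There are only finitely many isometry types of $8s$-balls. So we can choose charts $(\psi_{x,y})_{y\in B(x,8s)}$, for $x\notin X_0$, with a common even dimension $k$. Put $\psi_{x,y}=\psi_{x,x}$ if $d(x,y)>8s$. For $x\in X_0$, put $\psi_{x,y}=\mathrm{id}$ for all $y$. With $c_0=c(\frac12,8s)$, condition (C2) gives, pointwise on $\R^k$,
\begin{equation}\label{eq:half}
|\psi_{x,y}-\psi_{x,x}|\le\tfrac12\min(|\psi_{x,y}|,|\psi_{x,x}|)+c_0\qquad(x,y\in X).
\end{equation}
Let $D=\sup_x|B(x,s)|$, and choose $\delta>0$ with $D\delta\le\frac12$ and $\sqrt{D\delta}\,(2c_0+c(\eps,r))\le1$. Define
\[
\psi^t_{x,y}=
\begin{cases}
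\sqrt t\,\psi_{x,y},&\delta\le t\le1,\\
\sqrt\delta\,\bigl(\psi_{x,x}+(2t/\delta-1)(\psi_{x,y}-\psi_{x,x})\bigr),&\delta/2\le t\le\delta.
\end{cases}
\]
For $0\le t\le\delta/2$, let $\psi^t_{x,y}$ be a proper homotopy, independent of $y$, from the identity to $\sqrt\delta\,\psi_{x,x}$.

Colour $X$ with $D$ colours so that distinct points at distance at most $s$ have different colours. Let $V=(\R^k)^D$. For $q\in Q$ and $y\in X$, define $f_{q,y}:V\to V$ as follows. The $j$-th component of $Lf_{q,y}(v)$ is $\psi^{q_x}_{x,y}(v_j)$ if $\supp q$ contains a point $x$ of colour $j$, and is $v_j$ otherwise. This is continuous in $(q,v)$, because $\psi^0_{x,y}=\mathrm{id}$. For $p\in P$ put $f_{q,p}=\sum_yp_yf_{q,y}$.

For $0\le t\le1$, define $f^t_{q,p}$ in the same way with $tq_x$ in place of $q_x$. Then $f^1=f$ and $f^0_{q,p}(v)=v/L$. By \eqref{eq:half}, every convex combination of the maps $\psi_{x,y}$, $y\in X$, has norm at least $\frac12|\psi_{x,x}|-c_0$. Hence there is a continuous function $\beta:Q\to(0,\infty)$ such that
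\begin{equation}\label{eq:proper}
|f^t_{q,p}(v)|>2\quad\text{for all $t$ and $p$, whenever }|v|\ge\beta(q).
\end{equation}

\smallskip
\noindent\emph{Step 2: estimates.}
Fix $q\in Q\setminus Q_0$ and $v\in V$, and abbreviate $f_{q,y}(v)$ to $f_y$. Call $y$ \emph{visible} if $\supp q\subseteq B(y,8s)$. Let $y$ and $y'$ be visible.

The points $x$ with $q_x\ge\delta$ have total mass at least $\frac12$. So (C1) and Minkowski's inequality give $|f_y|+|f_{y'}|\ge\rho(d(y,y'))/(\sqrt2L)$. Since $8\sqrt2<12$,
\begin{equation}\label{eq:lower}
|f_y|,|f_{y'}|\le4\quad\Longrightarrow\quad d(y,y')\le s.
\end{equation}

Now suppose $d(y,y')\le r$, and let $x\in\supp q$. For $\delta/2\le t\le\delta$, inequality \eqref{eq:half} gives $\sqrt\delta\,|\psi_{x,y}|\le2|\psi^t_{x,y}|+2\sqrt\delta\,c_0$. Together with (C2), this shows that for all $t\in[0,1]$,
\[
|\psi^t_{x,y}-\psi^t_{x,y'}|\le2\eps|\psi^t_{x,y}|+\sqrt t\,c(\eps,r)+\sqrt\delta\,(2c_0+c(\eps,r)).
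\]
Put $t=q_x$, take the $\ell^2$-norm over $x\in\supp q$, and divide by $L$. We obtain
\begin{equation}\label{eq:upper}
|f_y-f_{y'}|\le\eps(2|f_y|+1).
\end{equation}
In particular, if $p\in P$ has visible support and $|f_{q,p}(v)|\le2$, then
\begin{equation}\label{eq:three}
|f_y|\le3\qquad(y\in\supp p).
\end{equation}

\smallskip
\noindent\emph{Step 3: the barycentre.}
Put $\Delta(p,q)=\sum_{x,y}p_yq_xd(x,y)$. For $q\notin Q_0$, define continuous weights
\[
\omega_y(q,v)=\max(7s-\Delta(y,q),0)\cdot\max(4-|f_{q,y}(v)|,0).
\]
A point of positive weight is visible. By \eqref{eq:lower}, these points form a set of diameter at most $s$. So wherever some weight is positive, we have a continuous map
\[
\lambda(q,v)=\frac{\sum_y\omega_y(q,v)\,y}{\sum_y\omega_y(q,v)}\in Q.
\]
If $p\in P$ and $\Delta(p,q)\le4s$, then every $y\in\supp p$ satisfies $\Delta(y,q)\le5s$ and is visible. By \eqref{eq:three},
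\begin{equation}\label{eq:supp}
\Delta(p,q)\le4s,\quad|f_{q,p}(v)|\le2\quad\Longrightarrow\quad\supp p\subseteq\supp\lambda(q,v).
\end{equation}

\smallskip
\noindent\emph{Step 4: the family.}
Embed $Q$ as a closed subset of $\R^m$, with $m$ even. Choose a closed neighbourhood $\mathcal N$ with a proper retraction $\kappa:\mathcal N\to Q$. By a partition of unity there is a continuous $\eta:Q\to(0,1]$ such that
\begin{equation}\label{eq:eta}
|u-a|\le\eta(a)\quad\Longrightarrow\quad u\in\operatorname{int}\mathcal N\ \text{ and }\ \supp\kappa(u)\cap\supp a\ne\varnothing.
\end{equation}
Set
\[
W=(\R^m\setminus\kappa^{-1}(Q_0))\times V,\qquad Z=\{(u,v):u\in\mathcal N,\ |v|\le\beta(\kappa(u))\}.
\]
Writing $q=\kappa(u)$, consider the closed subset
\[
\Omega=\{(p,u,v)\in P\times W:\ u\in\mathcal N,\ \Delta(p,q)\le4s,\ |f_{q,p}(v)|\le2\}
\]
of $P\times W$. On $\Omega$, the point $a_t=(1-t)\lambda(q,v)+tp$ belongs to $Q$ for $0\le t\le1$, by \eqref{eq:supp}. Define
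\[
F_t(p,u,v)=\Bigl(\frac{u-a_t}{\eta(a_t)},\ f_{q,p}(v)\Bigr)\in\R^m\times V.
\]
Suppose $|F_t|\le1$ at a point of $\Omega$. By \eqref{eq:eta}, $u$ is interior to $\mathcal N$ and $\supp q$ meets $\supp\lambda(q,v)$. The latter set contains $\supp p$, so $\Delta(p,q)\le2s$. Also $|f_{q,p}(v)|\le1$. Hence the point is interior to $\Omega$.

Therefore $e_t=b(F_t)$ on $\Omega$, extended by $b_\infty$, is continuous. By \eqref{eq:proper} and the bound on $\Delta$, it is a homotopy of families over $(W,Z\cap W)$. We take $e=e_0$.

To check flatness, let $\supp p\cup\supp p'$ have diameter at most $r$. We may assume $e(p,u,v)\ne b_\infty$. Then $\Delta(p',q)\le2s+r\le4s$. By \eqref{eq:upper} and \eqref{eq:three}, $|f_{q,p}(v)-f_{q,p'}(v)|\le7\eps$. So $(p',u,v)\in\Omega$ as well. The first component of $F_0$ does not depend on $p$, and hence
\[
\|e(p,u,v)-e(p',u,v)\|\le\tfrac\pi2\cdot7\eps\le11\eps.
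\]

\smallskip
\noindent\emph{Step 5: the slant product.}
By \eqref{eq:eta}, for all $(p,u,v)\in P\times W$ with $u\in\mathcal N$ we have
\[
e_1(p,u,v)=b\Bigl(\frac{u-p}{\eta(p)},\ f_{q,p}(v)\Bigr).
\]
Replace $f$ by $f^t$ and let $t$ decrease to $0$. By \eqref{eq:proper}, this is a homotopy of families over $(W,Z\cap W)$. It ends at $b((u-p)/\eta(p),v/L)$, which is the restriction of a family $e_\iota$ over $(\R^m\times V,Z)$ for the map $\iota(p)=(p,0)$.

If $e/\xi=0$, Lemma~\ref{lem:dual} shows that $\iota_*\xi$ comes from $K_1(Z\setminus W)$. The proper map $Z\to Q$, $(u,v)\mapsto\kappa(u)$, sends $Z\setminus W$ into $Q_0$. Its composite with $\iota$ is the inclusion $P\subseteq Q$. This proves the proposition.
\end{proof}

\begin{theorem}\label{thm:relative}
If $X$ is locally embeddable away from $X_0$, then $\ker\mu_X$ is contained in the image of $KX_*(X_0)\to KX_*(X)$.
\end{theorem}

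\begin{proof}
The space $X\times\Z$ is locally embeddable away from $X_0\times\Z$, so by (F2) it suffices to treat degree $1$. Let $\xi\in K_1(P_d(X))$ have zero index. Take $r$ and $\eps\le1$ from Lemma~\ref{lem:flat} and a control from Lemma~\ref{lem:charts}. Let $s$ be given by Proposition~\ref{prop:family} for $\eps/11$. For some $R'$, the $8s$-balls centred outside $\Pen(X_0,R')$ have charts. Hence the class of $\xi$ comes from $KX_1(\Pen(X_0,R'+s))\cong KX_1(X_0)$.
\end{proof}

\section{Expander fibres over solid tori}

In this section we construct the space $X$ of Theorem~\ref{thm:B}. Throughout, $n\ge2$.

\subsection{The construction}

\noindent\textbf{The base.}
Write the hyperbolic plane $\HH^2$ as $\R^2$ with the metric $d\varrho^2+\cosh^2\!\varrho\,du^2$. Let $H_n$ consist of the points
\[
z_{j,\nu}=(\operatorname{arccosh}2^j,\ 2^{-j}\nu),\qquad0\le j\le2n,\quad\nu\in\Z.
\]
The points with a fixed $j$ form the $j$-th \emph{row}. The $\varrho$-coordinates of consecutive rows differ by between $\log2$ and $2$, and
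\begin{equation}\label{eq:row}
\sinh\bigl(\tfrac12d(z_{j,\nu},z_{j,\nu'})\bigr)=2^j\sinh\bigl(2^{-j-1}|\nu-\nu'|\bigr).
\end{equation}
So the $H_n$ have uniformly bounded geometry. From now on we round distances in $H_n$ up. Consecutive points of a row are then at distance $1$.

Let $\Z^2$ act on $\R\times\HH^2$ by $(a,k)(t,\varrho,u)=(t+2^na,\varrho,u+k)$. With the quotient metric, put
\[
S_n=(\Z\times H_n)/\Z^2=\Z/2^n\times D_n,\qquad D_n=H_n/\Z.
\]
One should think of $D_n$ as a disc and of $S_n$ as a solid torus. On its boundary lies the curve
\[
C_n=\{(\nu,z_{2n,\nu}):\nu\in\Z\}\subseteq S_n.
\]
By \eqref{eq:row}, the $C_n$ are uniformly coarsely equivalent to the cycles $\Z/4^n$. Let $\ell_n:S^1\to P_1(C_n)$ be the loop going once around.

\begin{lemma}\label{lem:divisible}
The image of $(\ell_n)_*[S^1]$ in $K_1(P_4(S_n))$ is divisible by $2^n$.
\end{lemma}

\begin{proof}
The strip between consecutive rows is tiled by pentagons of diameter at most $4$, and the $0$-th row is a single point of $D_n$. So the projection of $\ell_n$ to $P_4(D_n)$ is null-homotopic. Its projection to $P_4(\Z/2^n)$ runs $2^n$ times around one loop. Now apply (F1).
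\end{proof}

\noindent\textbf{The fibres.}
Let $\Gamma\subseteq\SL_2(\Z)$ be the free subgroup of finite index generated by
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, with its left-invariant word metric. It surjects onto $G_h=\SL_2(\Z/3^h)$ for every $h\ge0$. By Selberg's theorem, the resulting Cayley graphs of the $G_h$ have a uniform spectral gap \cite[Chapter 4]{Lub94}.

Let $\T$ be the tree with vertex set $\bigsqcup_{h\ge0}G_h$, in which each element of $G_{h+1}$ is joined to its reduction in $G_h$. It has bounded degree, and $\SL_2(\Z_3)$ acts on it from both sides. Following \cite{OAI26}, fix a transcendental unit $\theta\in\Z_3$ and put $w=\operatorname{diag}(\theta,\theta^{-1})$.

\medskip
\noindent\textbf{The total space.}
Define the \emph{height} of $\sigma\in S_n$, and of its lifts, to be $h(\sigma)=d(\sigma,C_n)$. Let
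\[
\widetilde X_n=\{(\sigma,g,\tau)\in(\Z\times H_n)\times\Gamma\times\T:\ \tau\in G_{h(\sigma)}\}.
\]
The group $\Z^2\times\Gamma$ acts isometrically by
\[
(a,k,\gamma)(\sigma,g,\tau)=((a,k)\sigma,\ \gamma g,\ \gamma\tau w^{-k}).
\]
Let $X_n$ be the quotient. These are finite spaces with uniformly bounded geometry.

The projection $\pr:X_n\to S_n$ is $1$-Lipschitz. Given a lift of $\sigma$, the map $(g,\tau)\mapsto g^{-1}\tau$ identifies the fibre over $\sigma$ with $G_{h(\sigma)}$. Neighbours in the Cayley graph are at distance at most $1$ in $X_n$. The fibres over $C_n$ are points, so $C_n$ is also a subspace of $X_n$. Writing $h(x)=h(\pr x)$ and using representatives with $g=1$, we see that
\begin{equation}\label{eq:height}
d(x,C_n)=h(x),\qquad d(x,x')\le2h(x)+d(\pr x,\pr x').
\end{equation}

Finally, form the coarse disjoint unions $X=\bigsqcup X_n$, $S=\bigsqcup S_n$ and $C=\bigsqcup C_n$. In each of them, points in different pieces $n$ and $n'$ are at distance $R_n+R_{n'}$, where $R_n=n+\operatorname{diam}X_n$.

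\subsection{Injectivity for $X$}

Let $|\Gamma|$ be the Cayley tree of $\Gamma$, and let $\T_{\ge h}$ be the geometric forest spanned by $\bigsqcup_{h'\ge h}G_{h'}$. The action of $\Z^2\times\Gamma$ extends to
\[
\mathcal M_h=\R\times\HH^2\times|\Gamma|\times\T_{\ge h}.
\]
We regard different components of $\mathcal M_h$ as being at infinite distance.

\begin{lemma}\label{lem:displace}
For every $D$ there is $h_0(D)$ such that, if $h\ge h_0(D)$ and $2^n>D$, every nontrivial element of $\Z^2\times\Gamma$ moves every point of $\mathcal M_h$ by more than $D$ in some coordinate.
\end{lemma}

\begin{proof}
Suppose $(a,k,\gamma)$ moves some point by at most $D$ in each coordinate. Then $a=0$ and $|k|\le D$, and $\gamma$ is conjugate in $\Gamma$ to an element $\gamma_0$ of length at most $D$. A component of $\T_{\ge h}$ is preserved, so $\gamma_0$ is conjugate to $w^k$ in $G_h$.

Only finitely many pairs $(k,\gamma_0)$ can occur. If $k\ne0$, then $\theta^k+\theta^{-k}$ is not an integer, so the traces of $\gamma_0$ and $w^k$ differ modulo $3^h$ for large $h$. If $k=0$ and $\gamma_0\ne1$, then $\gamma_0$ is nontrivial in $G_h$ for large $h$.
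\end{proof}

\begin{lemma}\label{lem:winding}
\begin{enumerate}
\item $X$ is locally embeddable away from $C$.
\item For every $d\ge1$ and all large $n$, there is a map $P_d(X_n)\to S^1$ whose composite with $\ell_n$ has degree one.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:displace}, if $2^n>D$, then nontrivial group elements move points of $\widetilde X_n$ of height at least $h_0(D)+D$ by more than $D$.

(1) Points of large height lie in pieces with large $n$. Take $D=4R$. By \eqref{eq:height}, every $R$-ball far from $C$ then lifts isometrically to $\widetilde X_n$. Trees embed isometrically in $\ell^1$, so these balls embed with uniform control into $\HH^2\times\ell^1$.

(2) Take $D=4d$, and suppose that an element with $k\ne0$ moves a point of $\widetilde X_n$ by at most $D$. By \eqref{eq:row}, the row index $j$ of this point is bounded in terms of $D$. Its height is at least $(2n-j)\log2$, which is impossible for large $n$.

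Let $\widehat X_n$ be the quotient of $\widetilde X_n$ by the subgroup $\{k=0\}$. We have shown that nontrivial elements of $\Z$ move all points of $\widehat X_n$ by more than $4d$. Hence each simplex of $P_d(X_n)$ lifts to a simplex of $P_d(\widehat X_n)$, uniquely up to $\Z$. The affine extension of the coordinate $u:\widehat X_n\to\R$ therefore descends to a map $P_d(X_n)\to\R/\Z$. Along $\ell_n$, the coordinate $u$ increases by $1$.
\end{proof}

\begin{proposition}\label{prop:injective}
The coarse Novikov conjecture holds for $X$.
\end{proposition}

\begin{proof}
Let $O$ be the coarse disjoint union of the cycles $\Z/2^n$, and let $f:X\to O$ be the projection. The space $O$ coarsely embeds into the plane, so $\mu_O$ is injective \cite{Yu00}.

The complex $P_d$ of a cycle of length greater than $3d$ deformation retracts to that cycle. So, for both $C$ and $O$, the group $KX_1$ is $\prod\Z/\bigoplus\Z$, and $KX_0$ is the quotient of $\prod\Z$ by the finitely supported sequences with sum zero. The map $f|_{C_n}$ is a $2^n$-fold covering. Thus $(f|_C)_*$ is the identity on $KX_0$, and multiplies the $n$-th coordinate of $KX_1$ by $2^n$. In particular, it is injective.

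Let $\xi\in\ker\mu_X$. By Theorem~\ref{thm:relative} and Lemma~\ref{lem:winding}(1), $\xi$ is the image of some $\xi_0\in KX_*(C)$. Naturality gives $\mu_O(f_*\xi)=0$. Hence $(f|_C)_*\xi_0=0$, and so $\xi_0=0$.
\end{proof}

\subsection{Averaging over the fibres}

The next lemma is an instance of the transfer criterion of \cite{OAI26}. We include the proof.

\begin{lemma}\label{lem:transfer}
For every bounded geometry space $Y$, the inclusion $C^*(C\times Y)\to C^*(X\times Y)$ factors through the inclusion $C^*(C\times Y)\to C^*(S\times Y)$.
\end{lemma}

\begin{proof}
Let $\zeta_\sigma$ be the positive constant unit vector on the fibre over $\sigma$. Define an isometry
\[
U:\ell^2(S\times Y)\otimes\ell^2\to\ell^2(X\times Y)\otimes\ell^2
\]
by $\delta_\sigma\mapsto\zeta_\sigma$. Over $C\times Y$ it is the inclusion, so it suffices to show that $\Ad U$ maps $C^*(S\times Y)$ into $C^*(X\times Y)$. Let $A$ be the lazy random walk operator on the Cayley graphs of the fibres. It has propagation at most $1$, and the uniform spectral gap gives $A^j\to UU^*$ in norm.

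Let $d(\sigma,\sigma')\le R$. We claim that there is a contraction $I_{\sigma\sigma'}$ between the $\ell^2$-spaces of the two fibres, of propagation at most $R$, sending $\zeta_{\sigma'}$ to $\zeta_\sigma$. If $\sigma$ and $\sigma'$ lie in different pieces, take the rank one operator. Otherwise choose lifts realizing the distance. Since $|h(\sigma)-h(\sigma')|\le R$, the reduction map from the larger fibre to the smaller moves points by at most $R$. Take the normalized pullback along this map, or its adjoint.

Let $T\in C^*(S\times Y)$ have propagation at most $R$. The blocks $I_{\sigma\sigma'}\otimes T_{(\sigma,y),(\sigma',y')}$ define an operator $\widetilde T$, which is bounded because $S\times Y$ has bounded geometry. It is locally compact, has finite propagation, and satisfies $\widetilde TU=UT$. Hence $UTU^*=\lim_j\widetilde TA^j\in C^*(X\times Y)$.
\end{proof}

\subsection{A CAT(0) embedding}

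We use Euclidean cones, as Gromov and Kondo did for expanders of large girth; see \cite{Kon12}.

\begin{proposition}\label{prop:cat}
The space $X$ coarsely embeds into a complete CAT(0) space.
\end{proposition}

\begin{proof}
It suffices to embed the $X_n$ with uniform control. The targets can then be attached to a ray at the points $n^2$.

The map sending $(\varrho,u)$ to the point with polar coordinates $(\varrho,2\pi u)$ is a quasi-isometry from $\{\varrho\ge0\}/\Z$ to $\HH^2$. Hence the $S_n$ embed with uniform control into $\R^2\times\HH^2$.

Choose integers $a_l\ge h_0(13l)$, for $l\ge1$, with $a_{l+1}\ge a_l+l$. Take them so large that $X_n$ reaches height $a_l$ only if $2^n>13l$. For such $n$ and $l$, give $\mathcal M_{a_l}$ the $\ell^2$-product metric, so that its components are CAT(0). Let $d_l$ be the quotient metric on $Z_l=\mathcal M_{a_l}/(\Z^2\times\Gamma)$.

Since $13>4\pi$, Lemma~\ref{lem:displace} shows that balls of radius $\pi$ in $(Z_l,d_l/l)$ are isometric to balls in a CAT(0) space. So $(Z_l,d_l/l)$ is a complete CAT(1) space, and its Euclidean cone is a complete CAT(0) space \cite[Theorem II.3.14]{BH99}. Put
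\[
r_l(x)=\min\bigl(l,\ \operatorname{dist}(h(x),\R\setminus(a_l,a_{l+3}))\bigr).
\]
Let $\Phi_l(x)$ be the point of the cone at radius $r_l(x)$ over $x$. This is the apex if $r_l(x)=0$. For each $x$, at most three of the $r_l(x)$ are nonzero.

Each $\Phi_l$ is $3$-Lipschitz. Since $r_l$ is $1$-Lipschitz, we need only check this when $r_l(x)$ and $r_l(x')$ are both positive. Take lifts realizing $d(x,x')$. If the geodesic between their $\T$-coordinates stays in $\T_{\ge a_l}$, then $d_l(x,x')\le2d(x,x')$, and the distance in the cone is at most $|r_l(x)-r_l(x')|+d_l(x,x')$. Otherwise $r_l(x)+r_l(x')\le d(x,x')$.

Conversely, if $h(x)\in[a_{l+1},a_{l+2}]$, then $r_l(x)=l$. Since $d_l\ge d-1$, the formula for the cone metric gives
\begin{equation}\label{eq:cone}
d(\Phi_l(x),\Phi_l(x'))\ge\tfrac2\pi\min(l,\ d(x,x')-1).
\end{equation}

Map $X_n$ to the $\ell^2$-product of $\R^2\times\HH^2$ and the cones, using $\pr$ and the $\Phi_l$. The upper control is uniform. Suppose the images of $x$ and $x'$ are within distance $K$. If $h(x)\in[a_{l+1},a_{l+2}]$ for some $l>2K$, then \eqref{eq:cone} gives $d(x,x')\le2K+1$. Otherwise $h(x)$ and $d(\pr x,\pr x')$ are bounded in terms of $K$, and \eqref{eq:height} bounds $d(x,x')$.
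\end{proof}

\section{Main results for product spaces}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In this proof, $X=\prod X_i$. Since $\Z$ is an admissible factor, (F2) reduces the problem to degree $1$. Let $\xi\in K_1(P_d(X))$ have zero index, and take $r$ and $\eps\le1$ from Lemma~\ref{lem:flat}. Lemma~\ref{lem:charts} gives controls $(\rho_i,c_i)$ for the factors. Let $s$ be given by Proposition~\ref{prop:family} for $(\min\rho_i,\sum c_i)$ and $\eps/11$, and put $R=8s$. Choose nonempty finite sets $K_i\subseteq X_i$ such that the $R$-balls centred outside $K_i$ have $(\rho_i,c_i)$-charts.

Let $J$ be the set of indices $i$ for which $P_R(X_i)$ has an infinite component. For $i\in J$, put $X_i'=X_i$. For $i\notin J$, enlarge $K_i$ to the vertex set of finitely many components, choose $o_i\in K_i$, and put $X_i'=(X_i\setminus K_i)\cup\{o_i\}$. In the second case every $R$-ball of $X_i'$ has a chart, because the ball around $o_i$ is a point.

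Collapsing $K_i$ to $o_i$ for $i\notin J$ gives a retraction $f:X\to X'=\prod X'_i$. It is close to the identity, and it does not increase distances that are at most $R$. Apply Proposition~\ref{prop:family} to $X'$ and
\[
X_0=\{x\in X':x_i\in K_i\text{ for some }i\in J\}.
\]
If $e$ is the resulting family, then $f^*e$ is $(r,\eps)$-flat. So $e/f_*\xi=(f^*e)/\xi=0$. Hence, at scale $s$, the class $f_*\xi$ comes from $P_s(\Pen(X_0,s))$.

For each simplex of this last complex, there is $i\in J$ such that the $i$-th coordinates of all its vertices lie in $\Pen(K_i,2s)$. Choose $s'\ge R$ so large that, for each $i\in J$, this finite set spans a simplex in an infinite component of $P_{s'}(X_i)$. Let $T_i$ be the union of this simplex and an infinite simple edge path which meets it only in its initial vertex. Under (F1), the image of $f_*\xi$ in $K_1(P_{s'}(X))$ comes from the closed subset
\[
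A=\bigcup_{i\in J}\Bigl(T_i\times\prod_{j\ne i}P_{s'}(X_j)\Bigr).
\]
Every intersection of members of this union has a factor $T_i$, which is properly homotopy equivalent to $[0,\infty)$. So these intersections have zero $K$-homology, and $K_*(A)=0$ by Mayer--Vietoris. This includes the case $J=\varnothing$. Since $f$ is close to the identity, $\xi$ vanishes in $KX_1(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X$ be the space of Section~4. Let $M_n=S^1\cup_{2^n}e^2$ be the Moore space, and let $y_n$ generate $K_1(M_n)=\Z/2^n$. Embed $M_n$ as a polyhedron in $\R^5$, and dilate it until its $(n+1)$-neighbourhood in the maximum norm retracts onto it. Let $Y_n\subseteq\Z^5$ be the set of vertices of the unit lattice cubes meeting $M_n$.

Multilinear interpolation gives a map $\alpha_n:M_n\to P_1(Y_n)$. For $d\le n$, the affine map $P_d(Y_n)\to\R^5$, followed by the retraction, is a left inverse of $\alpha_n$. Translate the $Y_n$ by lattice vectors so that $d(Y_n,Y_{n'})\ge n+n'$ for $n\ne n'$, and let $Y$ be their union. Statement (1) follows from Proposition~\ref{prop:injective} and \cite{Yu00}. Statement (3) follows from Proposition~\ref{prop:cat}.

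Using (F1), define
\[
\xi_n=(\ell_n)_*[S^1]\times(\alpha_n)_*y_n\in K_0(P_1(C_n\times Y_n)).
\]
The $K$-homology of a countable disjoint union is the product of the groups of its pieces. So the sequence $(\xi_n)$ defines a class $\xi\in KX_0(C\times Y)$. Let $\xi'$ be its image in $KX_0(X\times Y)$.

Since $2^ny_n=0$, Lemma~\ref{lem:divisible} shows that every $\xi_n$ vanishes in $K_0(P_4(S_n\times Y_n))$. Thus $\xi$ maps to zero in $KX_0(S\times Y)$. By naturality of assembly and Lemma~\ref{lem:transfer}, we obtain $\mu_{X\times Y}(\xi')=0$.

Suppose $k\xi'=0$ for an integer $k$. Then this holds at some scale $d$. For large $n$, the complex $P_d(X_n\times Y_n)$ is open and closed in $P_d(X\times Y)$, so $k\xi_n$ vanishes in its $K$-homology. Lemma~\ref{lem:winding}(2) and the left inverse of $\alpha_n$ give a map
\[
P_d(X_n\times Y_n)\longrightarrow S^1\times M_n
\]
which sends $\xi_n$ to $[S^1]\times y_n$. This class has order $2^n$. Hence $2^n$ divides $k$ for all large $n$, and $k=0$.
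\end{proof}

\begin{remark}
The space $X\times Y$ is locally embeddable away from $C\times Y$, and $C\times Y$ coarsely embeds into $\R^7$. So the bounded exceptional set in Theorem~\ref{thm:A} cannot be replaced by a subspace of finite asymptotic dimension, even for $N=1$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
We check that the factors are locally embeddable at infinity. In a box space of a group $G$, all but finitely many $R$-balls are isometric to a ball in $G$. Finitely generated linear groups coarsely embed into Hilbert space by \cite{GHW05}.

The warped cone of an isometric action of $G$ on $M$ is the quotient, by the diagonal action, of the product of $G$ and the open cone on $M$, with the sum metric. If the action is free, compactness of $M$ shows that $R$-balls far from the apex lift isometrically. They are therefore uniformly bi-Lipschitz equivalent to subsets of $G\times\R^{\dim M+1}$.
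\end{proof}

\begin{remark}\label{rem:strict}
The group $G=\SL_3(\Z)\times(\Z\wr\Z)$ is finitely generated and linear, so Corollary~\ref{cor:examples} applies to its box spaces. These have no fibred coarse embedding into any of the targets of \cite{GLW26}. Such an embedding into $\ell^p$ or Hilbert space would give a proper affine isometric action of $G$ on an $L^p$-space \cite{Arn16}, whereas such actions of $\SL_3(\Z)$ have bounded orbits \cite{BFGM07}. A fixed Hadamard manifold $M$ is excluded because $G$ contains $\Z^k$ for $k>\dim M$. Indeed, uniformly controlled maps from large balls of $\Z^k$ to $M$, extended continuously by barycentres, would contradict the Borsuk--Ulam theorem.
\end{remark}

\end{document}
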